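# On the Camassa–Holm equation with self-consistent sources: general solution and wave breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy problem for the Camassa–Holm equation with self-consistent sources (CHESCS) is solved for all initial data of finite energy, every value of the dispersion parameter, and finitely or infinitely many sources. The conservative solution is shown to be global and unique, and an explicit formula for it is given. A dressing formula and the N-peakon solution are deduced. For positive dispersion, it is proved that finitely many sources can neither cause nor prevent wave breaking, and the breaking time is bounded independently of their strengths.

## 1 Introduction

The Camassa–Holm (CH) equation $^{1,2}$
$$q_t+2u_xq+uq_x=0,\qquad q=u-u_{xx}+\omega, \tag{1.1}$$
is an integrable model of shallow water waves. Its smooth solutions can break, which means that $u$ stays bounded while $u_x$ does not. For $\omega=0$, McKean $^{3}$ showed that this happens exactly when some point with $q>0$ lies initially to the left of a point with $q<0$. Solutions of finite energy have a conservative continuation past breaking $^{4,5}$, which is unique $^{6}$. The multipeakons are known in closed form $^{7}$, and there is a spectral problem that remains valid at their collisions $^{8}$.

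Soliton equations with self-consistent sources go back to Mel'nikov $^{9}$. The CHESCS
$$q_t+2u_xq+uq_x=\sum_j\big[(\varphi_j^2)_x-(\varphi_j^2)_{xxx}\big],\qquad \varphi_{j,xx}=\big(\lambda_jq+\tfrac14\big)\varphi_j \tag{1.2}$$
was introduced by Huang, Yao and Zeng $^{10}$. They found its Lax pair and, by varying the constants in known solutions of (1.1), obtained one peakon and families of solitons, cuspons, positons and negatons. Later papers determined the evolution of the spectral data for several kinds of sources, on the line $^{11,12}$ and in the periodic case $^{13}$, and related (1.2) to a spin system $^{14}$. Sources for other equations have been produced by binary Darboux transformations $^{15}$. As far as we know, existence and uniqueness for general finite-energy data, and the effect of the sources on breaking, have not been established.

We treat these questions here. For $u_0\in H^1(\mathbb R)$, let $L_0$ be the operator on $L^2(\mathbb R)$ with kernel
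$$\tfrac12e^{-|x-x'|/2}\,(\omega+u_0+u_0')(\max\{x,x'\}). \tag{1.3}$$
The sources are attached to eigenvalues of $L_0$, with eigenprojections $\pi_j$ and accumulated strengths $s_j(t)$. Put $G=\exp(-tL_0+\sum_js_j\pi_j)$. For each $\xi$, let $\psi\in L^2(-\infty,\xi)$ solve $(G\psi)(x')=e^{x'/2}$ for $x'<\xi$. Theorem 1 says that the unique conservative solution is
$$x=\log\langle G\psi,\psi\rangle-\omega t,\qquad u=\frac{\langle L_0G\psi,\psi\rangle}{\langle G\psi,\psi\rangle}-\omega .$$
No condition on the sign of $q$ is needed. Theorem 2 says that for $\omega>0$, $u_0\in H^3$ and finitely many sources of any strength, the solution breaks if and only if $q$ is initially negative somewhere.

The method builds on the factorization solution of Toda flows $^{16,17}$. Li $^{18}$ applied it to (1.1), for $\omega=0$ and positive momentum, using Hilbert–Schmidt operators with single-pair kernels. McKean $^{19}$ and Loubet $^{20}$ integrated by determinants the flows attached to individual eigenvalues, which are the flows that the sources generate. Our choice of characteristics is that of Bressan, Chen and Zhang $^{6}$. Their uniqueness proof uses that the energy is absolutely continuous at almost all times. This fails with sources, and we replace it by a one-sided averaging argument in the spirit of Dafermos $^{21}$.

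Section 2 formulates the CHESCS for finite energy and gives its Lax representation. Section 3 constructs the characteristics from the conservation of energy. The general solution is obtained in section 4, and the dressing formula and the multipeakons in section 5. Section 6 deals with wave breaking, and section 7 concludes.

## 2 The CHESCS and its Lax pair

### 2.1 The CHESCS

A *state* is a pair $(u,\mu)$, where $u\in H^1(\mathbb R)$ is real, $\mu=(u^2+u_x^2)dx+\nu$, and $\nu\ge0$ is a finite measure singular with respect to $dx$. Its energy is $E=\mu(\mathbb R)$. Following reference $^{8}$, we call $c\ne0$ an *eigenvalue* of the state if
$$f_{xx}=\big(\tfrac14+\lambda q-\lambda^2\nu\big)f,\qquad \lambda=-\frac1{2c}, \tag{2.1}$$
has a nonzero distributional solution $f\in H^1$. We normalize it by $\int(f_x^2+\frac14f^2)dx+\lambda^2\int f^2d\nu=1$. In terms of $g=2cf_x-u_xf$, equation (2.1) reads
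$$2c\,dg=\big(c^2-2c(u+\omega)\big)f\,dx-u_x(g+u_xf)\,dx-f\,d\nu. \tag{2.2}$$

The system (1.2) leaves the amplitude of each $\varphi_j$ free, so these amplitudes belong to the data. We write
$$\varphi_j^2=c_j\gamma_j(t)f_j^2,\qquad c_j=-\frac1{2\lambda_j},$$
with finitely or countably many distinct $c_j$. The function $\varphi_j$ is real if $c_j\gamma_j\ge0$ and imaginary otherwise, and both cases are allowed. The measurable real strengths $\gamma_j$ are *admissible* if
$$\Lambda(t)=1+\Big(\sum_j\gamma_j^2\Big)^{1/2}+\sup_j|\gamma_j/c_j|$$
is locally integrable. For finitely many sources this only means $\gamma_j\in L^1_{loc}$.

Put $P=\frac14e^{-|x|}*\big(\mu+(u^2+4\omega u)dx\big)$ and $Q=P_x$. Applying $(1-\partial^2)^{-1}$ to (1.2) gives $u_t+uu_x+Q=\sum c_j\gamma_j(f_j^2)_x$. This is the first of the equations
$$u_t+Vu_x=S,\qquad \mu_t+(V\mu)_x=R_x, \tag{2.3}$$
where
$$\begin{aligned}V&=u-\sum\gamma_jf_j^2,\qquad S=-Q+\sum\gamma_jf_jg_j,\\ R&=u^3+2\omega u^2-2Pu+\sum\gamma_j\big[(c_j^2-2\omega c_j-u^2)f_j^2-g_j^2\big].\end{aligned} \tag{2.4}$$
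The second equation is the balance of energy. For smooth solutions it follows from the first, by (2.10) below.

**Definition.** A *conservative solution* is a family of states $(u(t),\mu(t))$ such that:

- $u$ is continuous in $(t,x)$, and $\mu(t)$ is weak-$*$ continuous with locally bounded mass;
- for almost every $t$ with $\gamma_j(t)\ne0$, $c_j$ is an eigenvalue, with normalized eigenfunction $f_j$ measurable in $(t,x)$;
- (2.3) holds in distributions.

### 2.2 The Lax operator

A *parametrized state* consists of real functions $y,U,a,b$ of $\xi\in\mathbb R$. We require that $y-\xi$ and $U$ are bounded, that $a,b$ are uniformly locally square integrable, and that
$$y_\xi=a^2,\qquad U_\xi=ab .$$
If $U^2a^2+b^2$ is integrable, it determines a state: $u(y)=U$, and $\mu$ is the image of $(U^2a^2+b^2)d\xi$ under $y$. Then $u_x(y)=b/a$ where $a\neq0$, and $\nu$ is the image of $b^2d\xi$ restricted to $\{a=0\}$.

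Every state has a *standard parametrization* $^{5}$. In it, $y$ is the generalized inverse of $x\mapsto x+\mu(-\infty,x)$ and $a=\sqrt{y_\xi}$. Further, $b=a\,u_x(y)$ where $a>0$ and $b=1$ elsewhere. The function $H=\xi-y$ then satisfies $H_\xi=U^2a^2+b^2=1-a^2$.

For a parametrized state we set
$$\hat U=U+\omega,\quad w=\hat Ua+b,\quad \alpha=e^{y/2}a,\quad\beta=e^{-y/2}w,\quad Y=e^y\int_\xi^\infty\beta^2,$$
$$P\pm Q=\frac12\int_{\pm(\xi'-\xi)>0}e^{-|y(\xi)-y(\xi')|}\big(2U^2a^2+4\omega Ua^2+b^2\big)d\xi' .$$
Differentiation, and one integration by parts in $Y$, give
$$P_\xi=Qa^2,\quad Q_\xi=(P-U^2-2\omega U)a^2-\tfrac12b^2,\quad Y=2(P+Q)-U^2-2\omega U+\omega^2. \tag{2.5}$$

The *Lax operator* $L$ is the integral operator on real $L^2(\mathbb R)$ with kernel $\frac12\alpha(\min\{\xi,\xi'\})\beta(\max\{\xi,\xi'\})$. The kernel decays exponentially off the diagonal in the local $L^2$ sense. Hence $L$ is bounded and self-adjoint, and its triangular parts are bounded.

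We write $A_-$ and $A_+$ for the parts of an integral operator $A$ with $\xi'<\xi$ and $\xi'>\xi$. Let $\chi_\xi$ be the projection onto $L^2(-\infty,\xi)$ and $\chi_\xi^\perp=I-\chi_\xi$. An operator $T$ is *causal* if $\chi_\xi T=\chi_\xi T\chi_\xi$ for all $\xi$. A bounded causal operator can be applied to $\alpha$, and its adjoint to $\beta$. Since $(e^y\hat U)_\xi=e^yaw$,
$$\|\chi_\xi\alpha\|^2=e^y,\qquad\langle L\chi_\xi\alpha,\chi_\xi\alpha\rangle=\int_{-\infty}^\xi e^yaw=e^y\hat U. \tag{2.6}$$
Constants $C$ depend on $\omega$ and on the bounds of the parametrized state. For finite energy they depend only on $\omega$ and $E$, unless a time interval is involved.

**Lemma 1.** *Let $Lp=cp$ with $c\ne0$ and $\|p\|=1$, and put*
$$f=e^{-y/2}\int_{-\infty}^\xi\alpha p,\quad h=e^{y/2}\int_\xi^\infty\beta p,\quad g=h-(c-\hat U)f,\quad r=ag+bf. \tag{2.7}$$
*Then $f,g\to0$ as $|\xi|\to\infty$, and*
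$$2cp=r+caf,\qquad 2cf_\xi=ar,\qquad 2cg_\xi=(c^2-2c\hat U)a^2f-br. \tag{2.8}$$
*For orthonormal eigenvectors, $\sum f_j^2\le1$ and $\sum g_j^2\le C$. If the energy is finite, the nonzero eigenvalues of $L$ are simple and are exactly the eigenvalues of the state. In that case $f,g$ are the functions of section 2.1 expressed in $\xi$.*

*Proof.* The equation $Lp=cp$ says $2cp=wf+ah$, and $wf+ah=r+caf$. Inserting this in $f_\xi=ap-\frac12a^2f$ and $h_\xi=-wp+\frac12a^2h$ gives (2.8).

The numbers $f$ and $h$ are the inner products of $p$ with $e^{-y/2}\chi_\xi\alpha$ and $e^{y/2}\chi_\xi^\perp\beta$. These vectors have squared norms $1$ and $Y$, and they tend weakly to zero as $|\xi|\to\infty$. This gives the decay and, by Bessel's inequality, the two bounds.

Let the energy be finite. Then $w=\omega a+v$ with $v=Ua+b$ and $\|v\|^2=E$. The part of $L$ containing $\omega a$ has norm at most $2|\omega|$. The part containing $v$ has squared Hilbert–Schmidt norm $E/2$.

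The last two equations of (2.8) are the definition of $g$ and (2.2), pulled back by $y$. Moreover $p=a(f_x+\frac12f)$ where $a\ne0$, and $p=bf/(2c)$ where $a=0$. So $f\in H^1$, and $\|p\|=1$ is the normalization of section 2.1.

Conversely, given an eigenfunction, define $p\in L^2$ by the first equation of (2.8), and $h=g+(c-\hat U)f$. The same computation gives $(e^{y/2}f)_\xi=\alpha p$ and $(e^{-y/2}h)_\xi=-\beta p$. Thus $cp-Lp$ is a multiple of $\alpha\notin L^2$, and so vanishes.

Finally, for two eigenfunctions with the same $c$, the Wronskian $f\tilde g-g\tilde f$ is constant and tends to zero. So $c$ is simple. ∎

### 2.3 The Lax representation of the CHESCS

We now read (2.4) as functions of $\xi$, with $U$ in place of $u$. Put $k_j=c_j^2-2c_j\hat U$ and
$$M=\begin{pmatrix}0&\frac12\\U^2+2\omega U-P&0\end{pmatrix}+\sum_j\frac{\gamma_j}{2c_j}\begin{pmatrix}-f_jg_j&-f_j^2\\ g_j^2+k_jf_j^2&f_jg_j\end{pmatrix},\qquad \binom{\dot a}{\dot b}=M\binom ab .$$
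Here the dot is only a notation. By Lemma 1 the series converge absolutely and may be differentiated termwise in $\xi$, and
$$|V|+|S|+|R|\le C\big(1+\sup_j|\gamma_j|\big),\qquad |M|\le C\Lambda. \tag{2.9}$$
For finite energy we also have $R\to0$ as $|\xi|\to\infty$, because the tails of the series are uniformly small.

**Lemma 2.** *For every parametrized state,*
$$V_\xi=2a\dot a,\qquad S_\xi=\dot ab+a\dot b,\qquad R_\xi=2USa^2+U^2V_\xi+2b\dot b, \tag{2.10}$$
$$\begin{aligned}\dot a+\tfrac12Va&=\tfrac12(w-\omega a)-\sum\gamma_jp_jf_j,\\ Sa+\hat U\dot a+\dot b-\tfrac12Vw&=\tfrac12(\omega w-Ya)+\sum\gamma_jp_jh_j.\end{aligned} \tag{2.11}$$

*Proof.* All five identities are affine in the $\gamma_j$. For $\gamma_j=0$ they follow from (2.5). The coefficients of one $\gamma_j$ in $\dot a$ and $\dot b$ are, without the index, $-fr/(2c)$ and $(gr+kaf^2)/(2c)$. By (2.8),
$$c(f^2)_\xi=afr,\qquad 2c(fg)_\xi=agr-bfr+ka^2f^2,$$
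$$c\big[(c^2-2\omega c)(f^2)_\xi-2Uabf^2-(g^2)_\xi\big]=2cUa^2fg+b(gr+kaf^2).$$
These give (2.10). The first identity of (2.11) reduces to $2cp=r+caf$. The second reduces to
$$2cafg-\hat Ufr+gr+kaf^2+cwf^2=(r+caf)h=2cph .\qquad∎$$

The Lagrangian form of the CHESCS is
$$y_t=V,\qquad U_t=S,\qquad a_t=\dot a,\qquad b_t=\dot b. \tag{2.12}$$
Let $\pi_j(t)$ be the orthogonal projection onto $\ker(L(t)-c_j)$, and put $A=L-\sum\gamma_j\pi_j(t)$. The sum is a Hilbert–Schmidt operator, so $A_\pm$ are bounded. By (2.11), the system (2.12) implies
$$\alpha_t=A_-\alpha-\tfrac\omega2\alpha,\qquad \beta_t=-A_+\beta+\tfrac\omega2\beta. \tag{2.13}$$

**Proposition 1.** *Let a family of parametrized states solve (2.12), with $a,b$ bounded at $t=0$. Then $L_t=[A_-,L]$. If $T_t=A_-T$ and $T(0)=I$, then $T^{\pm1}$ are causal and*
$$\alpha=e^{-\omega t/2}T\alpha_0,\quad\beta=e^{\omega t/2}T^{-*}\beta_0,\quad L=TL_0T^{-1},\quad T^*T=G^{-1}, \tag{2.14}$$
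*where $T^{-*}=(T^*)^{-1}$ and*
$$G(t)=\exp\Big(-tL_0+\sum_js_j(t)\pi_j(0)\Big),\qquad s_j(t)=\int_0^t\gamma_j. \tag{2.15}$$

*Proof.* By (2.9), $y-\xi,U,a,b$ are continuous in $t$ with values in $L^\infty$. So $L$ and $L_-$ are norm continuous, and $A_-$ is locally integrable in norm. The Dyson series shows that $T^{\pm1}$ are causal, and (2.13) gives the first two formulas of (2.14).

Since $[A,L]=0$, the operator $[A_-,L]=-[A_+,L]$ is self-adjoint. The block $\chi_\xi^\perp L\chi_\xi$ is the rank-one operator $\frac12\beta\otimes\alpha$ restricted to the two half-lines. Therefore, on these half-lines,
$$\chi_\xi^\perp[A_-,L]\chi_\xi=\tfrac12\big(-A_+\beta\otimes\alpha+\beta\otimes A_-\alpha\big)=(\chi_\xi^\perp L\chi_\xi)_t .$$
Thus $L(t)-L_0-\int_0^t[A_-,L]$ commutes with every $\chi_\xi$ and is a multiplication operator. Its compression to any bounded interval is Hilbert–Schmidt, so it is zero. This proves the Lax equation and $L=TL_0T^{-1}$.

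An operator intertwining two self-adjoint operators intertwines their spectral projections. Hence $T^{-1}AT=A_0(t):=L_0-\sum\gamma_j\pi_j(0)$, and $(T^*T)_t=T^*AT=T^*TA_0$. The operators $A_0(t)$ commute with each other, which gives $T^*T=G^{-1}$. ∎

## 3 The conservation of energy and the characteristics

**Proposition 2.** *Every conservative solution has constant energy. It is represented by a solution of (2.12) that starts from the standard parametrization.*

*Proof. Step 1: the energy.* Let $\zeta$ be smooth with $\zeta'$ of compact support. Test the second equation of (2.3) with $\zeta$ times a cutoff, and send the edges of the cutoff to $\pm\infty$. The measure $\mu$ is finite, $R\to0$ at infinity, and (2.9) holds. Dominated convergence therefore gives
$$\int\zeta\,d\mu(t)-\int\zeta\,d\mu(0)=\int_0^t\!\!\int\zeta'\,(V\,d\mu-R\,dx)\,dt'. \tag{3.1}$$
For $\zeta=1$ this is the conservation of energy.

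*Step 2: the characteristics.* Put $\Phi(t,x)=x+\mu(t,(-\infty,x))$, with generalized inverse $X(t,\theta)$. Let $W(t,\theta)$ be $V+R$ in the standard parametrization of the state at time $t$. There $a^2+b^2\le1$, so (2.9) and (2.10) give $|W|+|W_\theta|\le C\Lambda$. The equation $\theta_t=W(t,\theta)$ with $\theta(0)=\xi$ therefore has a flow that is bi-Lipschitz in $\xi$. Define
$$y=X(t,\theta),\qquad H=\theta-y,\qquad U=u(t,y).$$
We claim that $y_t=V$, and hence that $H_t=R$.

Let $\eta_\varepsilon$ be an even mollifier supported in $[-\varepsilon,\varepsilon]$ and nonincreasing on $[0,\varepsilon]$. Its primitive $\Xi$ satisfies $\Xi(1-\Xi)\le\varepsilon\eta_\varepsilon$. Put $\Phi^\varepsilon=\eta_\varepsilon*\Phi$. By (3.1),
$$\Phi^\varepsilon_t=-\eta_\varepsilon*(V\,d\Phi)+\eta_\varepsilon*(V+R).$$
Define $x_\varepsilon(t)$ by $\Phi^\varepsilon(t,x_\varepsilon)=\theta(t)$. Then $|x_\varepsilon-y|\le\varepsilon$ and
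$$x_\varepsilon'=\frac{\eta_\varepsilon*(V\,d\Phi)}{\Phi_x^\varepsilon}+\frac{W(t,\theta)-\eta_\varepsilon*(V+R)}{\Phi^\varepsilon_x}.$$
The first term is an average of $V$ near $y$, so it tends to $V(t,y)$. For almost every $x$ we have $(V+R)(t,x)=W(t,\Phi(t,x))$. The numerator of the second term is thus at most
$$C\Lambda\iint\eta_\varepsilon(x_\varepsilon-x')\eta_\varepsilon(x_\varepsilon-x'')|\Phi(x')-\Phi(x'')|\,dx'dx''=2C\Lambda\big(\Xi(1-\Xi)\big)*d\Phi\le2C\Lambda\varepsilon\,\Phi^\varepsilon_x .$$
Letting $\varepsilon\to0$ in the integrated equation proves the claim.

*Step 3: the velocity.* Now let $\eta_\varepsilon$ be a mollifier supported on one side of the origin, and put $u^\varepsilon=\eta_\varepsilon*u$. By (2.3),
$$\frac d{dt}u^\varepsilon(t,y)=(\eta_\varepsilon*S)(y)+\int\eta_\varepsilon(y-x)\big(V(y)-V(x)\big)u_x(x)\,dx .$$
By (2.10), $|V_x|\le C\Lambda(1+|u_x|)$. The last integral is therefore at most $C\Lambda\int_{|x-y|<\varepsilon}(1+u_x^2)dx$, which tends to zero in $L^1_{loc}(dt)$. Either side may be used, so
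$$U_t=S(t,y+0)=S(t,y-0)\quad\text{for almost every }t .$$
If $y$ is an atom of $\mu(t)$, it corresponds to an interval of the standard parameter. There $a=0$, $b=1$ and the $f_j$ are constant, so $S$ is affine by (2.10). Its end values agree, so it is constant. In all cases $U_t$ equals the value of $S$ at the parameter $\theta(t,\xi)$.

*Step 4: the linear system.* The functions $y,U,H$ are Lipschitz in $\xi$. Differentiate their equations in $\xi$ and use (2.10). For almost every $\xi$, the matrix
$$Z=\begin{pmatrix}y_\xi&U_\xi\\U_\xi&H_\xi-U^2y_\xi\end{pmatrix}$$
satisfies $Z_t=MZ+ZM^{T}$. Initially $Z=(a_0,b_0)^T(a_0,b_0)$. Hence $Z=(a,b)^T(a,b)$ at all times, where $(a,b)^T$ solves the linear equation with matrix $M$. The quantities $P,Q,f_j,g_j$ are unaffected by relabelling and by a common change of sign of $a,b$. So (2.12) holds. ∎

## 4 The general solution of the CHESCS

Let $L_0,\alpha_0,\beta_0$ come from the standard parametrization of the initial state. Let $G$ be given by (2.15), and let $G_\xi$ be its compression to $L^2(-\infty,\xi)$. This compression is positive and invertible.

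**Theorem 1.** *Let $\omega\in\mathbb R$, let $(u_0,\mu_0)$ be any state, let $c_j$ be distinct eigenvalues of it, and let $\gamma_j$ be admissible. Then the CHESCS has a conservative solution for all $t\in\mathbb R$ with these data, and it is unique on every time interval containing $0$. Its energy and the spectrum of $L$ are constant. With $\psi=G_\xi^{-1}\chi_\xi\alpha_0$ and the unit eigenvectors $p_j^0$ of $L_0$,*
$$\begin{gathered}y=\log\langle G\psi,\psi\rangle-\omega t,\qquad u(t,y)=U=\frac{\langle L_0G\psi,\psi\rangle}{\langle G\psi,\psi\rangle}-\omega,\\ f_j(t,y)^2=e^{s_j-c_jt}\frac{\langle\psi,p_j^0\rangle^2}{\langle G\psi,\psi\rangle}.\end{gathered} \tag{4.1}$$
*The measure $\mu(t)$ is the image under $y$ of*
$$-\big(e^y\Omega_\xi+(2\omega U+\omega^2)y_\xi+2\hat UU_\xi\big)d\xi,\qquad\Omega=e^{\omega t}\big\langle(\chi_\xi^\perp G^{-1}\chi_\xi^\perp)^{-1}\beta_0,\beta_0\big\rangle_{L^2(\xi,\infty)}. \tag{4.2}$$
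*Conversely, in any conservative solution, every $c_j$ with $\gamma_j\not\equiv0$ is an eigenvalue of the initial state.*

### 4.1 The formula and uniqueness

By Propositions 1 and 2, every conservative solution satisfies (2.14). In particular $L(t)$ is similar to $L_0$. This proves the assertion about the spectrum and the converse statement.

Put $T_\xi=\chi_\xi T\chi_\xi$. Since $G=T^{-1}T^{-*}$ and $T^{-1}$ is causal, $G_\xi^{-1}=T_\xi^*T_\xi$. The operator $T^{-*}$ maps $L^2(-\infty,\xi)$ onto itself, and
$$\chi_\xi\alpha=e^{-\omega t/2}T^{-*}\psi,\qquad\langle L\,T^{-*}p,T^{-*}p\rangle=\langle L_0Gp,p\rangle\quad(p\in L^2). \tag{4.3}$$
With (2.6) this gives the first two formulas of (4.1). The third follows from (2.7) and $p_j=e^{(s_j-c_jt)/2}Tp_j^0$.

The same argument on $L^2(\xi,\infty)$ gives $\int_\xi^\infty\beta^2=\Omega$. Then (4.2) follows from $e^y\beta^2=(\hat Ua+b)^2$. The right-hand sides of (4.1) and (4.2) involve only the data, so the solution is unique.

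### 4.2 The existence

*Step 1: the factorization.* Let $K$ be convolution with $\frac12e^{-|\xi|/2}$. We first check that $L_0-\omega K$ is Hilbert–Schmidt. The part of $L_0$ containing $v$ is Hilbert–Schmidt. The remaining kernel is bounded by
$$Ce^{-|\xi-\xi'|/2}\big(2-a_0(\xi)-a_0(\xi')+|H(\xi)-H(\xi')|\big),$$
which is square integrable because $0\le1-a_0\le H_\xi\in L^2$.

Put $D=G^{-1}$, so that $D_t=A_0D$. By Duhamel's formula, $D_t-\omega Ke^{t\omega K}$ is Hilbert–Schmidt, with norm at most $C\Lambda$ on bounded time intervals. The causal operator $T_\omega=\exp(t\omega K_-)$ commutes with $K$ and satisfies $T_\omega^*T_\omega=e^{t\omega K}$.

We seek $T=T_\omega+\Theta$, with $\Theta$ causal and Hilbert–Schmidt, such that
$$T_t=B_-T,\qquad B=T^{-*}D_tT^{-1},\qquad T(0)=I .$$
Here
$$B-\omega K=T^{-*}\big(D_t-\omega Ke^{t\omega K}-\omega\Theta^*KT-\omega T_\omega^*K\Theta\big)T^{-1}$$
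is Hilbert–Schmidt. The equation becomes $\Theta_t=\omega K_-\Theta+(B-\omega K)_-T$. Wherever $T$ is invertible, its right-hand side is locally Lipschitz in $\Theta$, with a constant integrable in $t$. So it has a local solution.

Since $B$ is self-adjoint, $(T^*T)_t=T^*BT=D_t$, and thus $T^*T=D$. This bounds $\|T^{\pm1}\|$. It follows that $\|\Theta_t\|_{HS}\le C\Lambda(1+\|\Theta\|_{HS})$ on bounded time intervals, and the solution is global. The inverse $T^{-1}$ is causal by the Dyson series.

*Step 2: the parametrized state.* Define $\alpha,\beta,L$ by (2.14). Because $D$ commutes with $L_0$, we also have $L=T^{-*}L_0T^*$. So $L$ is self-adjoint, and causality gives $\chi_\xi^\perp L\chi_\xi=\frac12\chi_\xi^\perp\beta\otimes\chi_\xi\alpha$. As $L-\omega K$ is Hilbert–Schmidt, $L$ has the kernel $\frac12\alpha(\min)\beta(\max)$. Moreover $B=TA_0T^{-1}=A$, so (2.13) holds.

Define $y$ and $\hat U$ by (2.6), and put $a=e^{-y/2}\alpha$, $w=e^{y/2}\beta$ and $b=w-\hat Ua$. Then $y_\xi=a^2$ and $U_\xi=ab$. The bounds on $T^{\pm1}$ show that $y-\xi$, $U$ and $Y$ are bounded, locally uniformly in $t$. Hence $a,w,b$ are uniformly locally square integrable, and we have a parametrized state.

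*Step 3: the equations.* By (2.13) and (2.6),
$$(e^y)_t=\langle A\chi_\xi\alpha,\chi_\xi\alpha\rangle-\omega e^y=e^yV .$$
Comparing (2.13) with (2.11) now gives $a_t=\dot a$ and $w_t=Sa+\hat U\dot a+\dot b$. With (2.10) these imply
$$(e^yaw)_t=\big[e^y(V\hat U+S)\big]_\xi .$$
Integration from $-\infty$ gives $U_t=S$, and then $b_t=\dot b$. So (2.12) holds. Also $(U^2a^2+b^2)_t=R_\xi$ with $|R|\le C\Lambda$, so the energy stays finite.

Let $(u(t),\mu(t))$ be the corresponding states. They have the required continuity, because $y,U$ are continuous and the energy density is continuous in $L^1_{loc}$. For a test function $\zeta(t,x)$,
$$\frac d{dt}\int\zeta(t,y)Uy_\xi\,d\xi=\int\big(u\zeta_t+u(V\zeta)_x+S\zeta\big)dx,$$
$$\frac d{dt}\int\zeta(t,y)(U^2a^2+b^2)\,d\xi=\int(\zeta_t+V\zeta_x)\,d\mu-\int\zeta_xR\,dx .$$
These are the equations (2.3), and Theorem 1 is proved. ∎

If $\nu_0=0$, the map $p\mapsto a_0\,p(y_0)$ is unitary from $L^2(dx)$ onto $L^2(d\xi)$. We may then use $x$ itself as the label, with $a_0=1$ and $b_0=u_0'$. This turns (4.1) into the formula of the introduction.

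### 4.3 The dependence on the data

**Corollary 1.** *(a) The state at time $t$ depends on the strengths only through the numbers $s_j(t)$.*

*(b) Let two solutions have the same initial state. If $s_j(t)\le\tilde s_j(t)$ for all $j$, then $\tilde y(t,\cdot)\le y(t,\cdot)$. In all cases, with $C=C(\omega,E)$ independent of $t$ and of the number of sources,*
$$\|u(t)-\tilde u(t)\|_\infty\le C\sup_j|s_j(t)-\tilde s_j(t)|^{1/2}.$$

*(c) Let $\nu_0=0$, and attach finitely many sources of fixed strengths to isolated eigenvalues of $L_0$, followed continuously as $u_0$ varies. Then $u$ depends continuously on $u_0\in H^1$, uniformly on $[-t_1,t_1]\times\mathbb R$ for every $t_1$.*

*Proof.* Part (a) is read from (4.1) and (4.2). If $s_j\le\tilde s_j$, then $G\le\tilde G$ and $\tilde G_\xi^{-1}\le G_\xi^{-1}$, which is the comparison in (b).

For the estimate, take $t>0$ and call the supremum $d$. Add $(\tilde s_j(t)-s_j(t))/\tau$ to $\gamma_j$ on $[t-\tau,t]$. By (a), the new solution agrees with $u$ at time $t-\tau$ and with $\tilde u$ at time $t$. Integrate (2.9) over this interval and let $\tau\to0$. This gives $|y-\tilde y|+|U-\tilde U|\le Cd$. Since $u$ and $\tilde u$ are bounded and $\frac12$-Hölder with constants controlled by $E$, the estimate follows. Negative times are treated in the same way.

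For (c), the operator (1.3) is norm continuous in $u_0\in H^1$. So are its isolated eigenprojections and $G$. After $\chi_\xi\alpha_0$ is divided by its norm $e^{\xi/2}$, (4.1) shows that $y-\xi$ and $U$ vary continuously, uniformly in $\xi$. The Hölder bound transfers this to $u$. ∎

## 5 The solutions for the CHESCS

### 5.1 The dressing by finitely many sources

With $N$ sources, the solution is obtained from the source-free one by quadratures and $N\times N$ linear algebra. Let $y,U,a,p_j,f_j,h_j$ belong to the source-free solution with the same initial state, at time $t$. Regard $p,f,h$ as vectors, and put
$$\kappa=\mathrm{diag}(e^{s_j}-1),\quad\mathcal G_{ij}=\int_{-\infty}^\xi p_ip_j,\quad\delta=(I+\kappa\mathcal G)^{-1}\kappa f,\quad\sigma=f\cdot\delta .$$

**Corollary 2.** *The solution with sources is given by*
$$\begin{gathered}\tilde y=y+\log(1-\sigma),\qquad \tilde y_\xi=\frac{(a-p\cdot\delta)^2}{1-\sigma},\\ \tilde U+\omega=\frac{\hat U-\sum c_jf_j\delta_j+(1-\frac\sigma2)\,h\cdot\delta}{1-\sigma}.\end{gathered} \tag{5.1}$$

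*Proof.* With the source-free $T$, we have $\tilde G=T^{-1}JT^{-*}$, where $J=I+\sum\kappa_j\,p_j\otimes p_j$. So (4.1) becomes
$$e^{\tilde y}=\langle J\phi,\phi\rangle,\qquad e^{\tilde y}(\tilde U+\omega)=\langle LJ\phi,\phi\rangle,\qquad \phi=J_\xi^{-1}\chi_\xi\alpha .$$
Substitution shows that $\phi=\chi_\xi(\alpha-e^{y/2}\delta\cdot p)$ and $J\phi=\chi_\xi\alpha+e^{y/2}\chi_\xi^\perp\,\delta\cdot p$. Now use (2.6), (2.7) and
$$\chi_\xi L\chi_\xi^\perp p_j=\tfrac12e^{-y/2}h_j\chi_\xi\alpha,\qquad\langle L\chi_\xi\alpha,\chi_\xi p_j\rangle=e^{y/2}\big(c_jf_j-\tfrac12h_j\big).$$
This gives $\tilde y$ and $\tilde U$. Differentiating $e^y(1-\sigma)$ with $(e^{y/2}f)_\xi=\alpha p$ and $\mathcal G_\xi=pp^T$ gives $e^y(a-p\cdot\delta)^2$. ∎

### 5.2 The multipeakon solutions

We need the quadratic form of $L$ for a state of finite energy. For any $p\in L^2$, define $f$ by (2.7). Every $f\in H^1(dx)$ arises in this way, and an integration by parts gives
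$$\langle Lp,p\rangle=\int wpf\,d\xi=\tfrac12\langle q,f^2\rangle+\int_{\{a=0\}}bpf\,d\xi. \tag{5.2}$$

Let $\omega=0$ and $u_0=\sum_{n=1}^Nm_ne^{-|x-\xi_n|}$, with $\xi_1<\dots<\xi_N$ and $m_n\ne0$. We use $x$ as the label. By (5.2), $L_0$ has rank $N$, and its range $\mathcal K$ is spanned by the vectors $\chi_{\xi_n}\alpha_0$. Attach a source, possibly zero, to each of the $N$ eigenvalues. Write $f_j(0,x)=\ell_je^{x/2}$ for $x\le\xi_1$, and set
$$\rho_j=\ell_j^2e^{s_j(t)-c_jt},\qquad\Delta_n^l=\det\Big(\sum_j\rho_j\lambda_j^{\,l+i+i'}\Big)_{i,i'=0}^{n-1},\qquad\Delta_0^l=1 .$$

**Corollary 3.** *The points $x_n(t)=y(t,\xi_n)$ and the heights there are*
$$x_n=\log\frac{\Delta_{n-1}^2}{\Delta_n^0},\qquad u(t,x_n)=-\sum_jc_j\rho_j\frac{\partial x_n}{\partial\rho_j}. \tag{5.3}$$
*We have $x_n=x_{n+1}$ exactly when $\Delta_n^1=0$, which never happens if all $m_n$ have one sign. When the $x_n$ are distinct, $u(t)$ is the combination of the functions $e^{-|x-x_n|}$ that has these heights.*

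*Proof.* Consider the solution of (2.1) at $t=0$ that equals $e^{x/2}$ for $x\le\xi_1$. Its value at $\xi_n$ is $e^{\xi_n/2}F_n(\lambda)$, where $F_n$ is a polynomial of exact degree $n-1$ with $F_n(0)=1$. For a polynomial $F$, put $p_F=\sum_j\ell_jF(\lambda_j)p_j^0$. By (2.7), $\chi_{\xi_n}\alpha_0=e^{\xi_n}p_{F_n}$.

Hence $\chi_{\xi_n}\mathcal K=\{p_F:\deg F<n\}$, and $\langle\chi_{\xi_n}\alpha_0,p_F\rangle=F(0)$ on this space. The space is invariant under $G_{\xi_n}$, so it contains $\psi$. Therefore
$$e^{x_n}=\max_{\deg F<n}\frac{F(0)^2}{\sum_j\rho_jF(\lambda_j)^2}=\frac{\Delta^2_{n-1}}{\Delta^0_n}.$$
By (4.1), $U$ is the derivative of $y$ in $t$ at fixed $s_j$, which gives the heights. Jacobi's determinant identity gives
$$e^{x_{n+1}}-e^{x_n}=\frac{(\Delta_n^1)^2}{\Delta_n^0\Delta_{n+1}^0}.$$
If all $m_n$ have one sign, so do all $\lambda_j$, and $\Delta_n^1\neq0$.

By (4.3), the vectors $\chi_{\xi_n}\alpha(t)$ lie in $T^{-*}\mathcal K$, the range of $L(t)$. When the $x_n$ are distinct they span it. Then $\beta$ is a constant multiple of $\alpha$ on each of the $N+1$ intervals cut out by the $\xi_n$. This says that $\nu=0$ and that $e^{-x}(u+u_x)$ is constant between the peaks. ∎

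These are the formulas of Beals, Sattinger and Szmigielski $^{7}$, with $c_jt$ replaced by $c_jt-s_j(t)$. For $N=1$ we recover the peakon $u=ce^{-|x-\xi_1-ct+s(t)|}$ of reference $^{10}$. The choice $\gamma_j=c_j-c$ turns any N-peakon profile into a travelling wave of any prescribed speed $c$.

## 6 Wave breaking for the CHESCS

Let $u_0\in H^3$ and $\nu_0=0$, and use $x$ as the label. We say that the solution *breaks on* $[0,t_1]$ if $u_x$ is not essentially bounded on $[0,t_1]\times\mathbb R$.

With finitely many sources, $M$ is continuous in $\xi$, and hence so are $a,b$. By (2.5) and (2.8), $M$ is then $C^1$ in $\xi$, and so are $a,b$. The vector $(a,b)$ never vanishes, and $u_x=b/a$ where $a\ne0$. Consequently a zero of $a$ forces breaking.

Where $a\neq0$, the function $u$ is $C^2$ in $x$ and $qa^4=\hat Ua^4-(ab_\xi-a_\xi b)$. Since $M$ has trace zero, (2.5) and (2.8) give
$$(ab_\xi-a_\xi b)_t=a^2\partial_\xi M_{21}+2ab\,\partial_\xi M_{22}-b^2\partial_\xi M_{12}=Sa^4+4\hat Ua^3\dot a=(\hat Ua^4)_t .$$
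So, as long as there is no breaking,
$$q(t,y)\,y_\xi^2=q_0(\xi). \tag{6.1}$$

**Theorem 2.** *Let $\omega\ge0$, $u_0\in H^3$ and $\nu_0=0$.*

*(a) If $q_0\ge0$, then $|u_x|\le u+\omega$ at all times, for all admissible sources. With finitely many sources, $u(t)\in C^2$ for all $t$.*

*(b) Suppose that $q_0>0$ on a half-line $(-\infty,x_0]$ and that $q_0<0$ somewhere. Then $L_0$ has infinitely many negative eigenvalues. Fix $N+2$ of them, and let $c_*$ be their least modulus. Let $d_*$ be the least eigenvalue of the Gram matrix of their unit eigenvectors restricted to $(-\infty,x_0)$. Then $d_*>0$, and every solution with at most $N$ sources breaks on $[0,t_N]$, where*
$$t_N=\frac1{c_*d_*},$$
*whatever the eigenvalues and strengths of the sources.*

*In particular, for $\omega>0$ and finitely many sources, the solution breaks at some positive time if and only if $q_0$ is negative somewhere.*

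*Proof.* (a) By (5.2), $L_0\ge0$, so $L(t)\ge0$. Taking $p=0$ on $\{a=0\}$ in (5.2) shows that $q(t)\ge0$. Then $u+\omega=\frac12e^{-|x|}*q$ gives $|u_x|\le u+\omega$. With finitely many sources $a$ therefore has no zero, and $u(t)\in C^2$.

(b) By (5.2), the form of $L_0$ is negative on an infinite-dimensional space. Since $L_0-\omega K$ is compact and $\omega K\ge0$, there are infinitely many negative eigenvalues. On $(-\infty,x_0)$, their eigenfunctions are eigenfunctions of $q_0^{-1}(\partial^2-\frac14)$ with distinct eigenvalues. So they are linearly independent there, and $d_*>0$.

Let $e_1,\dots,e_{N+2}$ be the chosen eigenvectors, and let $\mathcal S$ be the span of the $\chi_{x_0}e_i$. For $p\in\mathcal S$ we have $\sum_i\langle p,e_i\rangle^2\ge d_*\|p\|^2$. Also $ce^{-tc}\le1/(et)$ for $c\ge0$. At $t=t_N$, the spectral theorem therefore gives
$$\langle L_0e^{-tL_0}p,p\rangle\le\Big(\frac1{et}-c_*d_*\Big)\|p\|^2<0\qquad(0\neq p\in\mathcal S).$$

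On vectors orthogonal to the eigenvectors that carry sources, $G$ agrees with $e^{-tL_0}$. There are at most $N$ such eigenvectors. So the form of $L_0G$ is negative definite on a two-dimensional subspace of $L^2(-\infty,x_0)$. By (4.3), the same is true of the form of $L(t_N)$. Hence there is $p\in L^2(-\infty,x_0)$ with
$$\langle\chi_{x_0}\alpha(t_N),p\rangle=0,\qquad\langle L(t_N)p,p\rangle<0 .$$
The corresponding $f$ vanishes for $\xi\ge x_0$. If there were no breaking on $[0,t_N]$, then $a>0$, and (6.1) and (5.2) would give $\langle L(t_N)p,p\rangle=\frac12\int qf^2dx\ge0$. This is a contradiction.

For $\omega>0$ the half-line in (b) always exists, because $q_0\to\omega$ at infinity. ∎

The case $\omega<0$ follows by the symmetry $u(x,t)\mapsto-u(-x,t)$. For $\omega=0$, sources can overturn McKean's criterion in both directions.

**Proposition 3.** *Let $\omega=0$.*

*(a) Every state is a stationary solution with the real sources $\varphi_j=c_jf_j$, taken over all its eigenvalues.*

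*(b) Let $u_0\in H^3$ and $\nu_0=0$. Suppose that $q_0\le0$ on $(-\infty,x_0)$, that $q_0\ge0$ on $(x_0,\infty)$, and that $q_0$ takes both signs. Then a single real source can produce breaking in an arbitrarily short time.*

*Proof.* (a) Here $L_0$ is Hilbert–Schmidt, so $\gamma_j=c_j$ is admissible, and it gives $G\equiv I$.

(b) By (5.2) and compactness, there is an eigenvalue $c>0$. Take $t>0$ so small that the source-free solution has $a>0$ on $[0,t]\times\mathbb R$. For $N=1$ in Corollary 2,
$$a-p\delta=a\,\frac{1+\kappa\mathcal I}{1+\kappa\mathcal G},\qquad\mathcal I=\mathcal G-f\big(f_x+\tfrac12f\big)=\frac1{2c}\int_{-\infty}^{y}qf^2dx .$$
By (6.1), $\mathcal I<0$ at $\xi=x_0$, while $\mathcal I\to0$ as $\xi\to-\infty$. For a large constant $\gamma>0$, the number $\kappa=e^{\gamma t}-1$ is large, so $1+\kappa\mathcal I$ has a zero. By (5.1), $\tilde y_\xi$ vanishes there, and the solution breaks on $[0,t]$. ∎

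Part (a) shows that the restriction to finitely many sources in Theorem 2(b) cannot be dropped when $\omega=0$. Applied to a state with $\nu\neq0$, it also shows that concentrated energy can persist for all time.

## 7 Conclusion

For arbitrary data of finite energy, the CHESCS has a unique global conservative solution, given by (4.1) and (4.2). The sources act only by replacing $c_jt$ with $c_jt-s_j(t)$ in the exponential of the initial Lax operator. Variation of constants, previously used for special solutions, therefore describes all conservative solutions with admissible sources. This yields a comparison principle, stability with respect to the sources uniformly in time, a dressing formula and the N-peakon solution. For $\omega>0$ and finitely many sources, the sign of $q_0$ alone decides whether the wave breaks.

Singular positons and negatons, sources in the continuous spectrum and sources with moving eigenvalues are outside our setting. For $\omega=0$, we have shown that finitely many sources cannot prevent breaking only under the half-line hypothesis of Theorem 2(b).

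## Reference

$^{1}$ B. Fuchssteiner and A. S. Fokas, Physica D **4**, 47 (1981).

$^{2}$ R. Camassa and D. Holm, Phys. Rev. Lett. **71**, 1661 (1993).

$^{3}$ H. P. McKean, Asian J. Math. **2**, 867 (1998); Comm. Pure Appl. Math. **57**, 416 (2004).

$^{4}$ A. Bressan and A. Constantin, Arch. Ration. Mech. Anal. **183**, 215 (2007).

$^{5}$ H. Holden and X. Raynaud, Comm. Partial Differential Equations **32**, 1511 (2007).

$^{6}$ A. Bressan, G. Chen and Q. Zhang, Discrete Contin. Dyn. Syst. **35**, 25 (2015).

$^{7}$ R. Beals, D. H. Sattinger and J. Szmigielski, Adv. Math. **154**, 229 (2000).

$^{8}$ J. Eckhardt and A. Kostenko, Commun. Math. Phys. **329**, 893 (2014).

$^{9}$ V. K. Mel'nikov, Phys. Lett. A **133**, 493 (1988).

$^{10}$ Y. H. Huang, Y. Q. Yao and Y. B. Zeng, On Camassa–Holm equation with self-consistent sources and its solutions, arXiv:0811.2552.

$^{11}$ I. I. Baltaeva and G. U. Urazboev, Ufa Math. J. **3**(2), 10 (2011).

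$^{12}$ G. U. Urazboev and I. I. Baltaeva, Ufa Math. J. **14**(1), 77 (2022).

$^{13}$ A. B. Khasanov, B. A. Babajanov and D. O. Atajonov, J. Sib. Fed. Univ. Math. Phys. **15**, 785 (2022).

$^{14}$ G. Yergaliyeva, T. Myrzakul, G. Nugmanova, K. Yesmakhanova and R. Myrzakulov, arXiv:1909.10606.

$^{15}$ O. Chvartatskyi, A. Dimakis and F. Müller-Hoissen, Lett. Math. Phys. **106**, 1139 (2016).

$^{16}$ W. W. Symes, Physica D **4**, 275 (1982).

$^{17}$ P. Deift, L. C. Li and C. Tomei, J. Funct. Anal. **64**, 358 (1985).

$^{18}$ L. C. Li, Comm. Pure Appl. Math. **61**, 186 (2008), arXiv:math/0601156.

$^{19}$ H. P. McKean, Comm. Pure Appl. Math. **56**, 638 (2003).

$^{20}$ E. Loubet, Integration of pair flows of the Camassa–Holm hierarchy, in Probability, Geometry and Integrable Systems, MSRI Publ. **55** (2007).

$^{21}$ C. M. Dafermos, Ric. Mat. **55**, 79 (2006).
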